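# The normalization theorem for all real closed ω-free H-fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Normalization Theorem of Aschenbrenner, van den Dries and van der Hoeven to all real closed ω-free $H$-fields with small derivation. The general theorem uses a sign condition which agrees with their notion of repulsion under their hypotheses. Their conclusion holds verbatim without Liouville closedness, and with 1-linear surjectivity in place of 1-linear newtonianity. Three counterexamples show that this is sharp. In particular, their theorem fails over every non-archimedean real closed constant field.

## 1. Introduction

We use the terminology of [ADH] and [N]. For a real closed $H$-field $H$ we write $C$ for its constant field and $K=H[i]$. The best previous result I know of is the main theorem of [N], a key tool in the study of maximal Hardy fields [ADH2].

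**Normalization Theorem** ([N, 4.6.1]). *Let $H$ be an ω-free Liouville closed $H$-field with small derivation, with $C$ archimedean and $K$ 1-linearly newtonian. If $H$ is not newtonian, then there are a $Z$-minimal special hole $(Q,1,\hat b)$ in $H$ of positive order and an active $\phi$ with $0<\phi\preceq1$ such that $(Q^\phi,1,\hat b)$ is deep, strongly repulsive-normal, and ultimate.*

The authors remark that the hypothesis on $C$ "can perhaps be dropped". Without it they obtain forms of split-normality for 1-linearly newtonian $H$ [N, 4.3.33]. Without Liouville closedness they obtain repulsive-normality when $C$ is archimedean and the minimal holes in $K$ are nonlinear [N, 4.5.28].

Given a slot $(P,\mathfrak m,\hat a)$ in $H$, let $\mathfrak p\prec1$ range over the elements of $H^\times$ with $v\mathfrak p\in v(\hat a/\mathfrak m-H)$. An element $g\in K$ is *repulsive* for the slot ($\hat a/\mathfrak m$-repulsive in [N]) if $\operatorname{Re}g>0$, or $\operatorname{Re}g\succ\mathfrak p^\dagger$ for all $\mathfrak p$. We call $g$ **order-repulsive** if
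$$\operatorname{Re}g>0,\quad\text{or}\quad \operatorname{Re}g<\mathfrak p^\dagger\ \text{ for all }\mathfrak p .$$
Since $\mathfrak p^\dagger<0$, repulsive implies order-repulsive. The converse holds if the slot is special and $C$ is archimedean: apply the condition to all powers $\mathfrak p^n$.

We define *strongly order-repulsive-normal* by substituting this notion in the definition of strongly repulsive-normal. The definition of *ultimate* extends directly to real closed $H$; see §2.

**Theorem A.** *Let $H$ be an ω-free real closed $H$-field with small derivation that is not newtonian. Then there is a $Z$-minimal hole $(Q,1,\hat b)$ in $H$ of positive order such that $(Q^\phi,1,\hat b)$ is deep, strongly order-repulsive-normal, and ultimate for all sufficiently small active $\phi>0$. This hole is special, or linear of order at most $2$. If $K$ is 1-linearly surjective, it can be taken special.*

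**Corollary.** *The conclusion of the Normalization Theorem holds verbatim for every non-newtonian ω-free real closed $H$-field with small derivation such that $C$ is archimedean and $K$ is 1-linearly surjective.*

This contains the Normalization Theorem, since 1-linearly newtonian fields are 1-linearly surjective. None of "archimedean", "1-linearly surjective" and "ω-free" can be removed from the Corollary.

**Theorem B.** *There are non-newtonian Liouville closed $H$-fields $H$ with small derivation of each of the following kinds.*

1. *$C$ is any prescribed non-archimedean real closed field, $H$ is ω-free, $K$ is 1-linearly newtonian, and no $H^\phi$ with $\phi$ active, $0<\phi\preceq1$, has a $Z$-minimal special repulsive-normal slot.*
2. *$C=\mathbb R$, $H$ is ω-free, and $H$ has no special slot.*
3. *$C=\mathbb R$, $K$ is 1-linearly newtonian, and $H$ has no special slot.*

We also remove linear newtonianity from the first normalization theorem [N, 3.3.33].

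**Theorem C.** *Let $E$ be an ω-free d-valued field with small derivation and divisible value group. Every $Z$-minimal slot in $E$ of positive order has a refinement that is eventually deep and normal.*

Theorem A rests on the split-normalization results of [N] and on three new steps. Nonlinear $Z$-minimal slots become special after refinement (§3). Every splitting of a sufficiently fine refinement of a special slot is order-repulsive (§4). The remaining linear slots can be treated directly (§§4–5).

## 2. Conventions and quoted results

In §§2–5, $H$ is an ω-free real closed $H$-field with small derivation, and $F$ is an $H$-closed extension of $H$. The field $E$ is as in Theorem C; for example, $E=H$ or $E=K$. We let $\phi\preceq 1$ be active, and positive in $H$ when we work over $H$ or $K$.

Let $\sigma=(P,\mathfrak m,\hat a)$ be a slot in $E$ of order $s\ge1$ and weight $w\ge s$, and put $\sigma^\phi=(P^\phi,\mathfrak m,\hat a)$. We say that $\sigma$ *eventually* has a property if $\sigma^\phi$ has it for all sufficiently small $\phi$.

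The *refinements* of $\sigma$ are the slots $(P_{+a},\mathfrak n,\hat a-a)$ with $\hat a-a\prec\mathfrak n\preceq\mathfrak m$. The corresponding values $v\mathfrak n$ are cofinal in $v(\hat a-E)$, a downward closed set without largest element. The slot is *special* if $v(\hat a/\mathfrak m-E)=\Delta^\downarrow$ for a convex subgroup $\Delta\neq\{0\}$. If $v(\hat a-E)$ is a translate of such a set $\Delta^\downarrow$, then $\sigma$ has a special refinement.

Let $L=L_{P_{\times\mathfrak m}}$ be the linear part of $\sigma$. Its *span* $\mathfrak v=\mathfrak v(L)$ is its leading coefficient divided by its last dominant coefficient. The slot is *steep* if $L$ has order $s$ and $\mathfrak v\prec^\flat1$. In that case call $R$ *negligible* if $R\prec_{\Delta(\mathfrak v)}\mathfrak v^{w+1}L$. A steep slot is:

- *deep* if, for all $\phi$, $P^\phi_{\times\mathfrak m}$ has dominant degree $1$ and its separant has dominant degree $0$;
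- *normal* if $(P_{\times\mathfrak m})_{>1}$ is negligible, and *strictly normal* if $P(0)$ is negligible too.

For $E=H$, consider operators
$$A=f(\partial-g_1)\cdots(\partial-g_s)\in H[\partial],\qquad g_j\in K,\qquad L-A\text{ negligible}.$$
The slot is *repulsive-normal* if it is normal and there is such an $A$ with all $g_j$ repulsive. It is *strongly split-normal* if it is strictly normal and there is such an $A$ whose splitting is *strong*, meaning $\operatorname{Re}g_j\succeq\mathfrak v^\dagger$ for all $j$. If these $g_j$ are also (order-)repulsive, it is *strongly (order-)repulsive-normal*.

Let $A_a$ be the image of $A$ under $\partial\mapsto\partial+a$. Let $\mathscr E^e(A)$ be the set of eventual exceptional values of $A$; it contains the values of the nonzero zeros of $A$. Put
$$\mathscr E^u_H(A)=\bigcup_{h\in H}\mathscr E^e_K(A_{hi}).$$
For Liouville closed $H$, the definition in [N, §4.4] lets $hi$ range over a complement $\Lambda\subseteq Hi$ of $K^\dagger$. This gives the same set, by [N, 2.5.6] and $Hi\subseteq\Lambda+(\mathcal O_K^\times)^\dagger$. As in [N], a slot $\sigma$ in $H$ is *ultimate* if for all $a\prec\mathfrak m$ in $H$,
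$$\operatorname{order}L_{P_{+a}}=s\quad\text{and}\quad \mathscr E^u_H(L_{P_{+a}})\cap v(\hat a-H)<v(\hat a-a).$$
Call $\sigma$ **normalized** if it is eventually deep, strongly order-repulsive-normal, and ultimate.

We use the following standard facts [ADH, 10.5.2, §9.2, 6.1.3].

- In an $H$-field, $0\ne f\prec g$ implies $f^\dagger<g^\dagger$.
- If $f^\dagger\succ1$, then $v(f^\dagger)=o(vf)$.
- If $\mathfrak v\prec^\flat1$, then $v\mathfrak v>\Psi$.
- If $G$ is homogeneous of degree $d$, then $v(G_{\times g})=vG+d\,vg+o(vg)$.

The numbers in parentheses below refer to [N].

**(2.1)** Every $Z$-minimal slot is equivalent to a hole (3.2.14). The properties above are invariant under equivalence and multiplicative conjugation. Being deep, normal, strictly normal or strongly split-normal passes from $\sigma$ to $\sigma^\phi$ (§3.3, 4.3.28). Being $Z$-minimal, quasilinear, special or ultimate passes to $\sigma^\phi$ and to refinements.

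**(2.2)** Let $\sigma$ be $Z$-minimal. It has a quasilinear refinement (3.2.26). If it is linear or special, it has a refinement that is eventually deep and normal (3.3.37, 3.3.36). If it is special and $E=H$, "normal" improves to "strictly normal" (3.3.50). If it is special and deep, then $v(\mathfrak v\mathfrak m)\in v(\hat a-E)$ (3.3.15).

**(2.3)** Let $E\in\{H,K\}$ and let $\sigma$ have order and degree $1$. It has an eventually strictly normal refinement, with $\mathfrak n\in H^\times$ (3.5.11, 3.3.40, remarks before 3.3.39). If $\sigma$ is strictly normal, then $v(\mathfrak v^n\mathfrak m)\in v(\hat a-E)$ for all $n$ (3.5.4).

**(2.4)** If $A=f(\partial-g_1)\cdots(\partial-g_s)$, then $g_j\preceq\mathfrak v(A)^{-1}$ (3.1.6). For any $A\neq0$ we have $v\mathfrak v(A\mathfrak n)=v\mathfrak v(A)+o(v\mathfrak n)$ (3.1.9). If $\mathfrak v(A)\prec^\flat1$, then $v\mathfrak v(A^\phi)=v\mathfrak v(A)+o(v\mathfrak v(A))$ (3.1.20).

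If $(P,1,\hat a)$ is normal and $a\prec1$ lies in an immediate asymptotic extension, then $L_{P_{+a}}-L_P$ is negligible (3.1.29). Negligible perturbations of order $\le s$ preserve the order and the value of the span (3.1.1).

**(2.5)** Let $A\in K[\partial]$ have order $s$. The set $\mathscr E^u_F(A)$ is finite and contains $\mathscr E^u_H(A)$. It is invariant under $A\mapsto fA$ and $A\mapsto A^\phi$, and $\mathscr E^u_F(A\mathfrak n)=\mathscr E^u_F(A)-v\mathfrak n$. If $\mathfrak v=\mathfrak v(A)\prec^\flat1$, it is unchanged on adding to $A$ an operator $B\prec_{\Delta(\mathfrak v)}\mathfrak v^{s+1}A$ of order $\le s$ (1.7.10, 4.4.4).

**(2.6)** Let $\sigma$ be a steep linear hole in $H$ with $\hat a\preceq\mathfrak v^{w+2}\mathfrak m$, and fix a splitting of $L$ over $K$. For all sufficiently small rational $q>0$, the slot $(P,|\mathfrak v|^q\mathfrak m,\hat a)$ is a deep, strictly normal refinement, and the induced splitting of its linear part is strong (3.3.46, 3.3.44, 3.3.40, 4.2.13). This splitting stays strong under conjugation by $\phi$ (4.2.12).

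**(2.7)** Let $(P,\mathfrak m,\hat b+\hat ci)$ be a minimal hole in $K$, where $\mathfrak m\in H^\times$ and $\hat b,\hat c$ lie in an immediate $H$-field extension of $H$. Suppose $v(\hat b-H)\subseteq v(\hat c-H)$, and put $\hat a=\hat b+\hat ci$. Then $v(\hat a-K)=v(\hat b-H)$, and whenever $\hat b-b\prec\mathfrak n$ there is $a\in K$ with $\operatorname{Re}a=b$ and $\hat a-a\prec\mathfrak n$ (4.1.3).

If $\deg P=1$, then $P$ has order $1$ (3.2.8). If $\deg P>1$, then there is a $Z$-minimal slot $(Q,\mathfrak m,\hat b)$ in $H$ such that

> (S) every refinement has a refinement that is eventually deep and strongly split-normal.

Indeed, $H$ is then 1-linearly newtonian (3.2.6, 1.7.30). One applies (4.3.37) if $\hat c\in H$, and (4.3.39) otherwise, to the refinements of $(P,\mathfrak m,\hat a)$.

## 3. Nonlinear slots are special

**Lemma 3.1.** *Let $(P,1,\hat a)$ be a slot in $E$ of positive order, and let $0\ne G\in E\{Y\}$ with $G\notin Z(E,\hat a)$. There are $a,\mathfrak n\in E$ with $\hat a-a\prec\mathfrak n\prec1$ such that $G(\hat a)\asymp G^\phi_{+a,\times\mathfrak n}$ eventually.*

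*Proof.* By [N, 3.2.18] there are such $a,\mathfrak n$ with $\operatorname{ndeg}G_{+a,\times\mathfrak n}=0$. So eventually the constant term of $G^\phi_{+a,\times\mathfrak n}$ strictly dominates its other coefficients. Evaluate at $(\hat a-a)/\mathfrak n\prec1$. ∎

**Proposition 3.2.** *Every quasilinear $Z$-minimal slot in $E$ of positive order and degree $>1$ is special.*

*Proof.* We may assume that the slot is a hole $(P,1,\hat a)$. Put $S=v(\hat a-E)$ and let $0<\gamma\in S$. As in [N, 1.5.12], it suffices to find an element $\ge\frac32\gamma$ in $S$, for then $\{\delta:|\delta|\in S\}$ is a convex subgroup cofinal in $S$.

After an additive refinement we have $v\hat a\ge\gamma$. The truncation $G=P_0+P_1$ is nonzero and has smaller complexity than $P$, so $G\notin Z(E,\hat a)$. Lemma 3.1 gives $\mathfrak n\prec 1$ with $v\mathfrak n\in S$ such that eventually
$$v\big(G(\hat a)\big)\le v\big((P_1^\phi)_{\times\mathfrak n}\big)=v(P_1^\phi)+v\mathfrak n+o(v\mathfrak n).$$
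On the other hand $G(\hat a)=-\sum_{d\ge2}P_d(\hat a)$, and $P_d^\phi\preceq P_1^\phi$ eventually by quasilinearity. Hence eventually
$$v\big(G(\hat a)\big)\ge v(P_1^\phi)+2\gamma+o(\gamma).$$
Thus $v\mathfrak n\ge\frac32\gamma$. ∎

*Proof of Theorem C.* A nonlinear $Z$-minimal slot has a quasilinear refinement, which is special by Proposition 3.2. Linear slots and special slots are covered by (2.2). ∎

## 4. Obtaining repulsion

The next lemma locates every factor of a splitting near an ultimate exceptional value.

**Lemma 4.1.** *Let $A=(\partial-g_1)\cdots(\partial-g_s)$ with $g_k\in F[i]$ and $\mathfrak v=\mathfrak v(A)\prec^\flat1$. Fix $j$, and take $\mathfrak g\in F^\times$ with $\mathfrak g^\dagger=\operatorname{Re}g_j$. Then $|v\mathfrak g-\epsilon|\le s\,v\mathfrak v$ for some $\epsilon\in\mathscr E^u_F(A)$.*

*Proof.* Put $f_k=g_k-g_j$, so $f_k\preceq\mathfrak v^{-1}$ by (2.4). Set $u_j=1$. Since $F[i]$ is newtonian, [N, 1.4.7] gives successively $u_{j+1},\dots,u_s\in F[i]^\times$ with
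$$u_k'-f_ku_k=u_{k-1},\qquad vu_k\notin\mathscr E^e(\partial-f_k).$$
The second condition says that $u_{k-1}/u_k=u_k^\dagger-f_k$ has its value in $\Psi_F^\downarrow$. Hence $u_{k-1}/u_k\succ\mathfrak v$.

We claim that also $u_{k-1}/u_k\preceq\mathfrak v^{-1}$. Inductively we may assume $|vu_{k-1}|\le(k-1-j)v\mathfrak v$. If the claim fails, then $u_{k-1}/u_k\sim u_k^\dagger\succ\mathfrak v^{-1}$. So $vu_k\neq0$, and $v(u_k^\dagger)$, $v\mathfrak v$ and $vu_{k-1}$ are all $o(vu_k)$. This contradicts $vu_k=vu_{k-1}-v(u_k^\dagger)$. It follows that $|vu_s|\le s\,v\mathfrak v$.

As $f_j=0$, the operator $A_{g_j}=(\partial-f_1)\cdots(\partial-f_s)$ annihilates $u_s$. So $A_{i\operatorname{Im}g_j}$ annihilates $\mathfrak gu_s$. Take $\epsilon=v(\mathfrak gu_s)$. ∎

**Proposition 4.2.** *Every special $Z$-minimal slot in $H$ satisfying (S) has a normalized refinement.*

*Proof.* After refining and conjugating, the slot is $(Q,1,\hat b)$, deep and normal, of order $s$ and span $\mathfrak v$. Write $v(\hat b-H)=\Delta^\downarrow$. Then $v\mathfrak v\in\Delta$ by (2.2).

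Let $X=\mathscr E^u_F(L_Q)$. By (2.4) and (2.5), for every $b\prec1$ in $H$ the operator $L_{Q_{+b}}$ has order $s$, has span $\asymp\mathfrak v$, and satisfies $\mathscr E^u_F(L_{Q_{+b}})=X$.

Since $X$ is finite, (S) provides an eventually deep and strongly split-normal refinement $\tau=(Q_{+b},\mathfrak n,\hat b-b)$ such that
$$v\mathfrak n\ge4s\,v\mathfrak v,\qquad\text{and each }\epsilon\in X\text{ satisfies }\ \epsilon<\tfrac12v\mathfrak n\ \text{ or }\ \epsilon>\Delta .$$
For $a\prec\mathfrak n$ we have $\mathscr E^u_H(L_{Q_{+b+a}})\cap\Delta^\downarrow\subseteq X\cap\Delta^\downarrow<v\mathfrak n$. So $\tau$ is ultimate.

Let $\tau^\phi$ be strongly split-normal, witnessed by an operator $A$ with strong splitting $(g_1,\dots,g_s)$. By (2.5) and (2.4),
$$\mathscr E^u_{F^\phi}(A)=X-v\mathfrak n,\qquad v\mathfrak v(A)=v\mathfrak v+o(v\mathfrak n).$$
In particular $s\,v\mathfrak v(A)<\frac12v\mathfrak n$. Take $\mathfrak g_j\in F^\times$ with $\phi^{-1}\mathfrak g_j^\dagger=\operatorname{Re}g_j$. Lemma 4.1, applied in $F^\phi$, gives $\epsilon\in X$ with
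$$|v\mathfrak g_j-(\epsilon-v\mathfrak n)|<\tfrac12v\mathfrak n .$$
If $\epsilon<\frac12v\mathfrak n$, then $\mathfrak g_j\succ1$, so $\operatorname{Re}g_j>0$. If $\epsilon>\Delta$, then $v\mathfrak g_j>\Delta$, so $\operatorname{Re}g_j<\phi^{-1}\mathfrak p^\dagger$ whenever $v\mathfrak p\in\Delta$. In both cases $g_j$ is order-repulsive for $\tau^\phi$. ∎

For linear slots, a weaker approximation property replaces specialness.

**Proposition 4.3.** *Let $(Q,\mathfrak m,\hat b)$ be a linear $Z$-minimal slot in $H$ such that $L_Q$ splits over $K$, and put $S=v(\hat b-H)$. Assume:*

> (L) *every refinement has a refinement $\tau=(Q_{+b},\mathfrak n,\hat b-b)$ such that some $\tau^\phi$ is steep, with span $\mathfrak v$ satisfying $v(\mathfrak v^n\mathfrak n)\in S$ for all $n$.*

*Then the slot has a normalized refinement.*

*Proof.* We may assume that the slot is a hole. Let $(g_1,\dots,g_s)$ be a splitting of $L_Q$. By [N, 1.1.1, 1.1.2], the linear part of $(Q^\phi_{+b},\mathfrak n,\hat b-b)$ has the induced splitting
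$$g_j(\mathfrak n,\phi)=\phi^{-1}\big(g_j-(\mathfrak n\phi^{s-j})^\dagger\big),\qquad j=1,\dots,s.$$

Fix $j$. Suppose first that $\operatorname{Re}g_j\ge(\mathfrak n_0\phi_0^{s-j})^\dagger$ for some $\phi_0$ and some $\mathfrak n_0$ with $v\mathfrak n_0\in S$. Then $\operatorname{Re}g_j(\mathfrak n,\phi)>0$ for all $\mathfrak n\prec\mathfrak n_0$ and $\phi\preceq\phi_0$. If there are no such $\mathfrak n_0,\phi_0$, then $\operatorname{Re}g_j(\mathfrak n,\phi)<\phi^{-1}\mathfrak p^\dagger$ for all $\phi$, whenever $v(\mathfrak n\mathfrak p)\in S$.

Hence there is $\gamma\in S$ such that, for every refinement with $v\mathfrak n>\gamma$, all $g_j(\mathfrak n,\phi)$ are eventually order-repulsive. Increase $\gamma$ so that it bounds the finite set $\mathscr E^u_H(L_Q)\cap S$. These refinements are then also ultimate.

Take $\tau$, $\phi$, $\mathfrak v$ as in (L), with $v\mathfrak n>\gamma$. The linear part does not depend on $b$, so we can arrange $\hat b-b\preceq\mathfrak v^{w+2}\mathfrak n$. Now (2.6), applied in $H^\phi$, gives a further refinement that is eventually deep and strictly normal with strong induced splitting. It is normalized by the preceding paragraph. ∎

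**Corollary 4.4.** *Every $Z$-minimal slot in $H$ of order $1$ has a normalized refinement, which can be taken special if the slot is nonlinear.*

*Proof.* A linear slot satisfies (L) by (2.3). A nonlinear one has a special refinement by (2.2) and Proposition 3.2. That refinement satisfies (S) by (2.2), because strictly normal slots in $H$ of order $1$ are strongly split-normal [N, 4.2.11, 4.3.24]. Apply Proposition 4.3 or 4.2. ∎

## 5. Proof of Theorem A

As $H$ is not newtonian, neither is $K$ [ADH, 14.5.6]. By [N, 3.2.1, 4.2.15], $K$ has a minimal hole $(P,\mathfrak m,\hat a)$ with $\mathfrak m\in H^\times$ and $\hat a=\hat b+\hat ci$, where $\hat b,\hat c$ lie in an immediate $H$-field extension of $H$. Replacing it by $(P_{\times i},\mathfrak m,-i\hat a)$ if necessary, we are in the situation of (2.7). Put
$$S=v(\hat a-K)=v(\hat b-H).$$
By (2.1) it suffices to find a $Z$-minimal slot $(Q,\mathfrak m,\hat b)$ with a normalized refinement having the additional properties stated. Its order is positive because $H$ is henselian.

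**The case $\deg P>1$.** By (2.2) and Proposition 3.2, applied in $K$, the set $S$ is a translate of some $\Delta^\downarrow$. So the slot given by (2.7) has a special refinement, and Proposition 4.2 applies.

**The case $\deg P=1$.** We may write $P=Y'-gY-u$, where $g=p+qi$ with $p,q\in H$. If $Z(H,\hat b)$ contains an element of order $1$, use Corollary 4.4. Assume that it does not.

The polynomial $R=Y'-pY-\operatorname{Re}u$ satisfies $R(\hat b)=-q\hat c$. As $R\notin Z(H,\hat b)$, we get $q\ne0$. Put $g_1=\bar g+q^\dagger$ and
$$L=(\partial-g_1)(\partial-g)=\partial^2-(g+g_1)\partial+(gg_1-g')\in H[\partial].$$
Then $Q=L(Y)-\operatorname{Re}(u'-g_1u)$ vanishes at $\hat b$. So $(Q,\mathfrak m,\hat b)$ is a linear $Z$-minimal hole of order $2$. By Proposition 4.3, it is enough to verify (L).

By (2.7), each refinement of $(Q,\mathfrak m,\hat b)$ comes from a refinement of $(P,\mathfrak m,\hat a)$. Up to a scalar factor, the passage from $g$ to $L$ commutes with multiplicative and compositional conjugation by elements of $H$. So by (2.3) we may assume
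$$\mathfrak m=1,\qquad g\succ^\flat1,\qquad v(g^{-n})\in S\ \text{ for all }n.$$
Choose $G\in\{g,g_1\}$ with $g,g_1\preceq G$. Since $g'\prec g^2$, we have $L\preceq G^2$. Also $L\succeq G$: if $g_1\not\asymp g$ then $g+g_1\asymp G$, and otherwise $gg_1-g'\asymp G^2$. Thus
$$G^{-2}\preceq\mathfrak v(L)\preceq G^{-1}\prec^\flat1 .$$

It remains to show that $v(G^{-n})\in S$ for all $n$. This is clear if $G\asymp g$. Otherwise $G\sim q^\dagger\succ g\succeq q$. Then $vG=o(vq)$ and $vq>vG$, so $vq>0$.

Apply Lemma 3.1 to $R$ and look at the coefficient of $Y'$. We obtain $\mathfrak p$ with $v\mathfrak p\in S$, and an active $\phi$, such that $\phi\mathfrak p\preceq R(\hat b)\prec q$. Since $\phi\succ1/g$, this gives $\mathfrak p\prec qg\prec G^{-n}$ for all $n$. This proves (L).

**Specialness.** Suppose finally that $\deg P=1$ and $K$ is 1-linearly surjective. We show that $S$ is a translate of some $\Delta^\downarrow$. The argument above can then be started from a special refinement.

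Take $a_0\in K$ with $P(a_0)=0$, and write $\hat a-a_0=f\hat e$ with $f\in K^\times$ and $\hat e\sim1$. Then $\hat e^\dagger\in K$. Let $\hat e=e(1+\varepsilon)$ with $e\in K$ and $\varepsilon\prec1$. Since $(1+\varepsilon)^\dagger\in K$, there is $\theta\in K$ with $\theta\not\asymp1$ and $\theta'=(1+\varepsilon)^\dagger\sim\varepsilon'$. So $\theta\sim\varepsilon$. Moreover
$$(\varepsilon-\theta)'=\varepsilon\varepsilon'/(1+\varepsilon)\asymp(\varepsilon^2)',$$
whence $\hat e-e(1+\theta)\asymp\varepsilon^2$. The positive part of $v(\hat e-K)=S-vf$ is therefore closed under doubling, as required. ∎

## 6. Proof of Theorem B

### 6.1. Tools

We start from an $H$-field $H_0$ with real closed constant field $C$, containing an element $t$ with $0<t\prec1$ and $t'=-t$. In all $H$-field extensions of $H_0$ and their algebraic closures, $a\preceq1$ implies $a'\prec1$. We write $E^{\rm a}$ for the algebraic closure of $E$.

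A *nest* is a decreasing well-ordered family of balls $\{Y:Y-a_\rho\preceq\mathfrak m_\rho\}$ without last member, where $a_\rho,\mathfrak m_\rho\in H_0$ and $v\mathfrak m_\rho$ is strictly increasing. An element *realizes* the nest if it lies in all the balls. A valued field $E\supseteq H_0$ *omits* it if no element of $E^{\rm a}$ realizes it.

Suppose $E=E^{\rm a}$ omits a nest and $e$ realizes it. For each $\alpha\in E$ we have $e-\alpha\sim a_\rho-\alpha\succ\mathfrak m_\rho$ for large $\rho$. Hence
$$E(e)^{\rm a}\text{ is an immediate extension of }E,\qquad v(e-E)=\{v\mathfrak m_\rho\}_\rho^\downarrow. \tag{6.1}$$

Given nests omitted by $H_0$, we take $H$ to be a **maximal d-algebraic $H$-field extension of $H_0$ with constant field $C$ that omits them**. Zorn's lemma applies because the cardinalities of these extensions are bounded. Indeed, each has an $H$-closed extension $F$ with constant field $C$ [ADH, §10.6, 16.4.1, 14.5.9]. It lies in every elementary substructure of $F$ containing $H_0$, since an $H$-closed field has no proper d-algebraic $H$-field extension with the same constants [ADH, 16.0.3].

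This $H$ is real closed. Below, $F$ is any $H$-closed extension, with constant field $C$, of the $H$-field under consideration, and $M=F[i]$. Maximality gives:
$$\text{if }z\in M\text{ is d-algebraic over }H\text{ and }K\langle z,\bar z\rangle\text{ omits the nests, then }z\in K. \tag{6.2}$$

**Lemma 6.1.** *Suppose $H$ has asymptotic integration, and let $(Q,1,z)$ be a special $Z$-minimal hole in $H$, with $v(z-H)=\Sigma^\downarrow$. Then for one of the nests, $\{v\mathfrak m_\rho\}_\rho^\downarrow$ is a translate of $\Sigma^\downarrow$.*

*Proof.* The field $L=H\langle z\rangle$ is a proper immediate d-algebraic $H$-field extension of $H$ with constant field $C$. So some $e\in L^{\rm a}$ realizes one of the nests.

After compositional conjugation and scaling, we have $\Psi\subseteq\Sigma^\downarrow$ and $Q\asymp1$. Let dots denote residues for the $\Sigma$-coarsening. By [N, 1.5.21], $\dot Q$ is a minimal annihilator of $\dot z$ over $\dot H$, of order $r=\operatorname{order}Q=\operatorname{trdeg}(L|H)$. So the residue field $k$ of $L^{\rm a}$ is algebraic over $\dot K\langle\dot z\rangle$ and has transcendence degree $r$ over $\dot K$.

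The element $\dot z$ is a limit of elements of $\dot K$, the derivation is continuous, and the completion of $\dot K$ is algebraically closed. Therefore $\dot K$ is dense in $k$.

Since $\operatorname{trdeg}(L^{\rm a}|K(e))=r-1$, the residue field of $K(e)$ is larger than $\dot K$. Factoring rational functions into linear factors, we find $\alpha,\beta\in K$ such that $(e-\alpha)/\beta$ has a residue outside $\dot K$. By density, $v(e-K)=v\beta+\Sigma^\downarrow$. Now use (6.1). ∎

Next comes a computation in the style of Rosenlicht [R]. Let $E$ be an algebraically closed differential field, let $z'=az+b$ with $a,b\in E$, and let $e\in E(z)^{\rm a}\setminus E$. Let $D$ be the $E$-derivation of $E(z)^{\rm a}$ with $De=1$. Put $h=D(e')$ and $\mu=Dz\neq0$. The $E$-derivations $D\partial-\partial D$ and $hD$ agree at $e$, so they are equal. Evaluating them at $z$ and at $e'$ gives
$$h=a-\mu^\dagger,\qquad D(e'')=h'+h^2. \tag{6.3}$$

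**Lemma 6.2.** *In the situation of (6.1), let $D$ be the $E$-derivation of $E(e)^{\rm a}$ with $De=1$. For each nonzero $g\in E(e)^{\rm a}$ there is $\rho$ with $Dg\prec g/\mathfrak m_\rho$.*

*Proof.* Adjoin a transcendental element $\mathfrak d$ whose value realizes the cut just above $\{v\mathfrak m_\rho\}_\rho^\downarrow$, and set $D\mathfrak d=0$.

For $g\in E(e)^\times$, the quotient $Dg/g$ is an integer combination of terms $1/(e-\alpha)$, so $\mathfrak dDg\prec g$. The same then holds on $E(e,\mathfrak d)^\times$, because the terms of a polynomial in $\mathfrak d$ have distinct values. Thus $\mathfrak dD$ is a small derivation on $E(e,\mathfrak d)$. It remains small on algebraic extensions [ADH, §6.2].

Any nonzero $g\in E(e)^{\rm a}$ equals $\alpha(1+\varepsilon)$ with $\alpha\in E$ and $\varepsilon\prec1$. So $\mathfrak dDg\prec g$, which is the claim. ∎

### 6.2. Non-archimedean constants

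Let $c\in C$ with $c>\mathbb N$. Put $H_0=C(t)$ and $u=t^2/(1-t)$, and consider
$$y'=y^3-cy+u. \tag{6.4}$$
As $c\notin\mathbb N$, this equation has a unique solution in $tC[[t]]$. Let $\eta_n$ be its truncation modulo $t^n$. We use the nest $Y-\eta_n\preceq t^n$.

Dots now denote residues for the coarsening by the convex hull $\Delta$ of $\mathbb Z\,vt$, and $\operatorname{res}$ denotes the residue in $C[i]$. If $a\in M$ and $t^n\prec a\prec t^{-n}$, then $-n<|a|^\dagger<n$ and $(a/|a|)^\dagger\prec1$. Hence:
$$\text{for }a\in\dot M^\times,\ \ a^\dagger\preceq1\text{ and }\operatorname{res}(a^\dagger)\text{ is an element of }C\text{ bounded by an integer}. \tag{6.5}$$

So every solution of (6.4) in $\dot M$ is $\preceq1$, with residue $0$ or $\pm\sqrt c$. Two distinct solutions $e_1,e_2$ with the same residue would give $\operatorname{res}(e_1-e_2)^\dagger\in\{-c,2c\}$, contradicting (6.5). Thus each of the three residues belongs to at most one solution.

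Put $P=Y'+cY-Y^3-u$. Then $P_{\times t^2}$ is quasilinear, so (6.4) has a solution $y\preceq t^2$ in $F$. Any such $y$ realizes the nest. Otherwise $y-\eta_n\succ t^n$ for some $n$, and (6.5) gives $y-\eta_n\asymp P(y)-P(\eta_n)\preceq t^n$.

Put $\eta=\dot y$. A subfield $E\supseteq H_0$ of $M$ omits the nest if and only if $\eta$ is transcendental over $\dot E$.

**Step 1: $H_0$ omits the nest.** Suppose $\eta$ is algebraic of degree $d$ over $C[i](t)$. Its conjugates solve (6.4), so $d\le3$. Consider the places of $C[i](t,\eta)$ above $t=\infty$ and $t=1$, normalized by $\operatorname{ord}u=-1$. At each of them (6.4) forces $\operatorname{ord}\eta<0$.

Above $\infty$ we have $\operatorname{ord}\eta'\ge\operatorname{ord}\eta$, so $\operatorname{ord}\eta=-1/3$. Above $1$ we have $\operatorname{ord}\eta'=\operatorname{ord}\eta-1$, which must equal $3\operatorname{ord}\eta$, so $\operatorname{ord}\eta=-1/2$. Counting ramification indices gives $6\mid d$, a contradiction.

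**Step 2: first-order linear equations preserve omission.** Let $E=E^{\rm a}$ be a differential subfield of $M$ omitting the nest, and let $z\in M$ with $z'\in Ez+E$. Suppose $E(z)$ does not omit the nest.

The coarsened residue field then grows, so the coarsened value group does not. As in Lemma 6.1, after an affine change of $z$ over $E$ its residue $\dot z$ is transcendental over $k=\dot E$. Write $z'=az+b$. Then $a,b$ lie in the coarsened valuation ring, and $\eta$ and $\dot z$ are interalgebraic over $k$.

By (6.3) there is a nonzero $\mu\in k(\eta)^{\rm a}$ with $\mu^\dagger=\dot a+c-3\eta^2$. Let $n$ be its degree over $k(\eta)$. Write its norm as $\beta\prod_j(\eta-e_j)^{n_j}$, with $\beta\in k^\times$, distinct $e_j\in k$, and nonzero integers $n_j$. Then
$$\beta^\dagger+\sum_jn_j\frac{\eta^3-c\eta+u-e_j'}{\eta-e_j}=n(\dot a+c-3\eta^2).$$
The right side has no poles, so each $e_j$ solves (6.4). Comparing the coefficients of $\eta^2$ and $\eta$ gives
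$$\sum_j n_j=-3n,\qquad \sum_j n_je_j=0.$$
Since $e_j\ne\eta$, the residues of the $e_j$ are distinct elements of $\{\pm\sqrt c\}$. So there are exactly two $e_j$, with $n_1=n_2$ and $e_2=-e_1$. Adding their equations gives $u=0$, a contradiction.

**Step 3: properties of $H$.** Apply Step 2 to $z$ and then to $\bar z$. By (6.2), $K$ contains all solutions in $M$ of first-order linear equations over $K$. Hence $H$ is Liouville closed, $K$ is 1-linearly surjective, and $\operatorname{I}(K)\subseteq K^\dagger$. So $K$ is 1-linearly newtonian [N, 1.7.28].

As a Liouville closed d-algebraic extension of the grounded field $H_0$, the field $H$ is ω-free [N, 1.3.18]. It is not newtonian, because $P_{\times t^2}$ has no zero in $\mathcal O_H$.

**Step 4: there is no repulsive-normal hole.** Suppose $(Q,1,z)$ is a special $Z$-minimal repulsive-normal hole in $H^\phi$, of order $r$, with $Q\asymp1$. Take $F\supseteq H\langle z\rangle$ and put $\delta=\phi^{-1}\partial$.

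By Lemma 6.1, $\mathbb N\,vt$ is cofinal in $v(z-H)$. Since $\Psi<vt$, [N, 1.5.21] shows that $\dot Q$ is a minimal annihilator of $\dot z$, of order $r$. By maximality, $\eta$ lies in $k=\dot H\langle\dot z\rangle^{\rm a}$.

By repulsive-normality and (2.4), $L_{Q_{+z}}=fB$, where
$$B=(\delta-g_1)\cdots(\delta-g_r)+\sum_{n=0}^rb_n\delta^n,\qquad b_n\prec1 .$$
Testing repulsion with $\mathfrak p=t$ shows that for each $j$,
$$\operatorname{Re}g_j>0\quad\text{or}\quad\phi g_j\succ1. \tag{6.6}$$
Here $f\sim S_Q(z)$, and $S_{\dot Q}(\dot z)\ne0$. Also $g_j\preceq\mathfrak v(L_Q)^{-1}\preceq f^{-1}$, and $v\phi\in\Delta$. So we can pass to residues, and we keep the names $B,g_j,b_n,\phi$ for them.

The space of differentials $\Omega_{k/\dot H}$ is a $k[\delta]$-module with $\delta\,da=d(\delta a)$ (see [R]). It has basis $\delta^jd\dot z$ for $0\le j<r$, and $B\,d\dot z=0$. Write $d\eta=T\,d\dot z$, where $T\neq0$ has order $<r$. By (6.4), $\delta\,d\eta=h\,d\eta$ with $h=(3\eta^2-c)/\phi$. Therefore
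$$(\delta-h)T=\mu B\quad\text{for some }\mu\in k^\times.$$
Apply the anti-automorphism of $k[\delta]$ that fixes $k$ and sends $\delta$ to $\nabla=h-\delta$, and evaluate at $1$. This gives
$$(\nabla-g_r)\cdots(\nabla-g_1)(\mu)+\sum_{n=0}^r\nabla^n(b_n\mu)=0. \tag{6.7}$$

For $a\in k^\times$, the element $\phi\nabla(a)/a=3\eta^2-c-a^\dagger$ has a negative residue in $C$, by (6.5). Hence $\nabla(a)\asymp a/\phi$, and by (6.6) also $(\nabla-g_j)(a)\succeq a/\phi$. So the first term of (6.7) is $\succeq\mu\phi^{-r}$, while the sum is $\prec\mu\phi^{-r}$. This contradiction, together with (2.1), proves part 1. ∎

### 6.3. Fields without special slots

For part 2, let $k_0=\mathbb R$ and $f=1$.

For part 3, let $k_0$ be the real closure of the field of logarithmic series $\mathbb R\langle\omega\rangle$. It is λ-free but not ω-free ([ADH, 13.9.1]; [N, remark after 3.2.26]), and $a^\dagger\prec1$ for all $a\in k_0^\times$. Take a logarithmic sequence $(\ell_\rho)$ in $k_0$. Put $\gamma_\rho=\ell_\rho^\dagger$, $\lambda_\rho=-\gamma_\rho^\dagger$ and $\omega(Z)=-2Z'-Z^2$. Let $f\in k_0$ be a pseudolimit of $(\omega(\lambda_\rho))$. By [ADH, §§11.5, 11.7],
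$$\ell_{\rho+1}'\asymp\gamma_\rho,\qquad f-\omega(\lambda_\rho)\prec\gamma_\rho^2,\qquad f\prec1 .$$
The balls $Y-\lambda_\rho\preceq\gamma_\rho$ form the *λ-nest*. Its realizations are the pseudolimits of $(\lambda_\rho)$, so $k_0$ omits it.

In both cases the Hahn field $k_0((t^{\mathbb Q}))$, with termwise derivation and $t'=-t$, is an $H$-field with constant field $\mathbb R$. Choose algebraically independent reals $c_1,c_2,\dots$ and put
$$A=4\partial^2+f,\qquad y=\sum_{n\ge1}c_nt^{-1/n},\qquad u=A(y),\qquad H_0=k_0(t^{\mathbb Q})\langle u\rangle .$$
Let $y_n$ be the $n$th partial sum of $y$. The *$y$-nest* consists of the balls $Y-y_n\preceq t^{-1/n}$. For part 2 we omit the $y$-nest, and for part 3 both nests.

**Step 1: $H_0$ omits the nests.** Put $k=k_0[i]$, so $H_0^{\rm a}\subseteq k((t^{\mathbb Q}))$. If a series realizes the λ-nest, then so does its coefficient of $t^0$, which is impossible.

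Suppose $e\in H_0^{\rm a}$ realizes the $y$-nest. Then $y-e$ has no terms with negative exponent. Choose $m$ and a finitely generated subfield $k_1\subseteq k$ containing $f,\dots,f^{(m)}$ such that $e$ is algebraic over $k_1(t,u,\dots,u^{(m)})$. There are series $p_0,\dots,p_m$ with
$$De=\sum_jp_j\,Du^{(j)}$$
for every derivation $D$ of $k((t^{\mathbb Q}))$ vanishing on $k_1(t)$.

For all but finitely many $n$, there is a derivation $D_n$ of $k$ with $D_nc_n=1$ that vanishes on $k_1$ and on all other $c_l$. Extend it coefficientwise. Let $\pi_j\in k_1[X]$ be the polynomial obtained from $\partial^jA=\sum_l a_l\partial^l$ by replacing $\partial$ with $X$; it has degree $j+2$. Then $D_nu^{(j)}=\pi_j(1/n)\,t^{-1/n}$.

Comparing the coefficients of $t^{-1/n}$ in $D_ny$ and $D_ne$ gives
$$1=\sum_jp_{j,0}\,\pi_j(1/n),$$
where $p_{j,0}$ is the coefficient of $t^0$ in $p_j$. This holds for infinitely many $n$. That is impossible, as the $\pi_j$ have distinct positive degrees.

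**Step 2: first-order linear equations preserve omission.** Let $E=E^{\rm a}$ be a differential subfield of $M$ omitting the nests. Let $z\in M$ satisfy $z'=az+b$ with $a,b\in E$. In part 2 assume also $a\in F$. Suppose $e\in E(z)^{\rm a}$ realizes one of the nests, and take $D,h,\mu$ as in (6.3).

*The λ-nest (part 3).* The identity
$$\omega(\lambda_\rho+\gamma_\rho q)=\omega(\lambda_\rho)-\gamma_\rho^2\big(q^2+2q'/\gamma_\rho\big)$$
and the smallness of $\gamma_\rho^{-1}\partial$ show that for $x\in M$,
$$x-\lambda_\rho\preceq\gamma_\rho\iff\omega(x)-f\preceq\gamma_\rho^2. \tag{6.8}$$
So if $e$ realizes the λ-nest, Lemma 6.2 gives $-2(h+e)=D(\omega(e)-f)\prec\gamma_\rho$ for all $\rho$. By (6.1), $\mu\sim\alpha$ for some $\alpha\in E$, and then $\mu^\dagger-\alpha^\dagger\prec\gamma_\rho$ for all $\rho$. Since $h=a-\mu^\dagger$, the element $\alpha^\dagger-a\in E$ realizes the λ-nest, a contradiction. Thus $E(z)$ omits the λ-nest.

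*The $y$-nest.* If $e$ realizes it, then $A(e)-u\preceq t^{-1/n}$ for all $n$. By (6.3) and Lemma 6.2,
$$4(h'+h^2)+f=D\big(A(e)-u\big)\prec t^q\quad\text{for some rational }q>0.$$
In part 2 this forces $h\preceq1$ and $(\operatorname{res}h)^2=-1/4$. But $\operatorname{Im}h=-\operatorname{Im}\mu^\dagger\prec1$, a contradiction. In part 3 it says $f-\omega(2h)\prec t^q$. By (6.8), $2h\in E(z)^{\rm a}$ then realizes the λ-nest, which we have just excluded.

**Step 3: properties of $H$.** By Step 2 and (6.2), $H$ is Liouville closed. In part 2 it is ω-free, since $H_0$ is grounded [N, 1.3.18]. In part 3, $K$ is 1-linearly newtonian, as in §6.2.

Suppose $H$ is newtonian. Then $A(e)=u$ for some $e\in H$. Put $d=e-y_n$, so $A(d)\preceq t^{-1/n}$. If $d\succ t^{-1/n}$, then $h=d^\dagger>1/n$, and hence $A(d)/d=4(h^2+h')+f\succeq1$, which is impossible. So $e$ realizes the $y$-nest, a contradiction. Thus $H$ is not newtonian.

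Finally, a special slot in $H$ would yield a special $Z$-minimal hole. By Lemma 6.1, for one of the nests we would have
$$S:=\{v\mathfrak m_\rho\}_\rho^\downarrow=\beta+\Sigma^\downarrow$$
for some $\beta$ and some convex subgroup $\Sigma$. Then $v(\mathfrak m_{\rho+1}/\mathfrak m_\rho)\in\Sigma$ for large $\rho$.

For the $y$-nest this gives $vt\in\Sigma$, hence $0\in S$, which is false. For the λ-nest it gives $v\ell_{\rho+1}\in\Sigma$, hence $v(\gamma_\rho/\ell_{\rho+1}^2)\in S$. But $\gamma_\rho/\ell_{\rho+1}^2\asymp(1/\ell_{\rho+1})'\prec\gamma_\sigma$ for all $\sigma$, so this is false too. This proves parts 2 and 3. ∎

## References

[ADH] M. Aschenbrenner, L. van den Dries, J. van der Hoeven, *Asymptotic Differential Algebra and Model Theory of Transseries*, Annals of Mathematics Studies 195, Princeton University Press, 2017.

[ADH2] M. Aschenbrenner, L. van den Dries, J. van der Hoeven, *The theory of maximal Hardy fields*, arXiv:2408.05232.

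[N] M. Aschenbrenner, L. van den Dries, J. van der Hoeven, *Normalizing Asymptotic Differential Equations*, arXiv:2403.19732. Numbering follows the version of November 2026.

[R] M. Rosenlicht, *On Liouville's theory of elementary functions*, Pacific J. Math. 65 (1976), 485–492.
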